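\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BKM}{\mathrm{BKM}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kk}{\boldsymbol{k}}

\title{\bf Comparing classicality of large qudits: the order of ensembles and the failure of the hierarchy of strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a random $N$-level state has a non-negative Wigner function. Khvedelidze and Torosyan observed for qutrits, and later conjectured for all $N$, that this probability grows with the isotropy group of the stratum. We disprove the conjecture. For Stratonovich--Weyl kernels of norm $N^{o(1)}$, the Hilbert--Schmidt indicator of a stratum with $m$ multiple eigenvalues of fixed multiplicities is $N^{m+o(1)}$ times that of the regular stratum. Merging two multiple eigenvalues therefore enlarges the symmetry and lowers the classicality. On the regular stratum we prove the order Hilbert--Schmidt $>$ Bures $>$ Bogoliubov--Kubo--Mori for all large $N$ and all kernels, find the exact exponential rates of the ratios, and determine the asymptotic minimum of each indicator.
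\end{abstract}

\tableofcontents

\section{Introduction}

A state with many coinciding eigenvalues resembles the maximally mixed one, so it is tempting to regard it as nearly classical. This idea can be tested with the indicator $\Q_N$ of Abgaryan, Khvedelidze and Torosyan \cite{AKT}, the probability that a random state has an everywhere non-negative Wigner function. In \cite{KT1}, Khvedelidze and Torosyan computed it for qutrits from the Hilbert--Schmidt (HS), Bures (B) and Bogoliubov--Kubo--Mori (BKM) ensembles. They found that the more symmetric stratum is the more classical one, that the three ensembles are ordered, and that each indicator is smallest at or near the middle of the moduli space. In \cite{KT2} they gave integration formulas for the HS indicators of any $N$-level system. On the basis of the cases $N=3,4$ they stated the \emph{hierarchy conjecture}:
\begin{equation}\label{conj}
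H<H'\quad\Longrightarrow\quad \Q_N[H]<\Q_N[H'] ,
\end{equation}
where $H,H'$ are isotropy groups ordered by inclusion up to conjugation. Large $N$ was considered in \cite{AKR} for a different measure, based on the size of the negative support of the Wigner function.

Below we examine the three observations of \cite{KT1} in large dimension. Theorem~\ref{T1} gives two-sided bounds for the HS indicators of degenerate strata, and shows that \eqref{conj} fails for asymptotically almost every kernel. Theorem~\ref{T2} establishes the order of the ensembles on the regular stratum, and Theorem~\ref{T3} gives the minimal indicators. We first recall the ensembles and the positivity condition. The proof of Theorem~\ref{T1} adapts the moment method for loop equations of Bourgade, Mody and Pain \cite{BMP}, and the comparison of ensembles uses the volumes found in \cite{ZS,SZ,Miller}.

\section{Unitary invariant ensembles on strata}

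\paragraph{Strata and their densities.}
A partition $\kk=(k_1,\dots,k_s)$ of $N$ labels the stratum of full-rank states whose distinct eigenvalues $r_1,\dots,r_s$ have these multiplicities. Its isotropy group is $S(U(k_1)\times\dots\times U(k_s))$. The stratum contains all orderings of the eigenvalues, so $r$ ranges over the unordered simplex $r_j>0$, $\sum k_jr_j=1$. The HS density on it is proportional to
\[
V_{\kk}(r)=\prod_{i<j}(r_i-r_j)^{2k_ik_j}
\]
(see \cite{KT1,KT2}, and \cite{CF} for Hermitian matrices). The two monotone ensembles have densities proportional to $V_{\kk}w$, where \cite{KT1}
\begin{equation}\label{w}
w(r)=\prod_j r_j^{-1/2}\prod_{i<j}c(r_i,r_j)^{k_ik_j},\qquad
c_{\B}(x,y)=\frac2{x+y},\quad c_{\BKM}(x,y)=\frac{\ln x-\ln y}{x-y}.
\end{equation}
For the regular stratum $\kk=(1,\dots,1)$ we omit the subscript $\kk$.

\paragraph{Normalization on the regular stratum.}
With respect to $\delta(1-\sum r_j)\,\dd r$ one has \cite{ZS,SZ,Miller}
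\begin{equation}\label{norm}
\int V=\frac{\prod_{j=1}^N\Gamma(j)\Gamma(j+1)}{\Gamma(N^2)},\qquad
\int Vw_{\BKM}=2^{N(N-1)/2}\int Vw_{\B}=\frac{\pi^{N/2}\prod_{j=1}^N\Gamma(j+1)}{\Gamma(N^2/2)} .
\end{equation}

\section{Wigner function positivity as a gauge condition}

\paragraph{Kernels and indicators.}
A Stratonovich--Weyl (SW) kernel is the unitary orbit of a Hermitian matrix with eigenvalues $\pi_1\ge\dots\ge\pi_N$ satisfying $\sum\pi_j=1$ and $\sum\pi_j^2=N$. We denote its operator norm by
\[
b=\max_j|\pi_j|,\qquad 1\le b\le\sqrt N .
\]
The minimum of the Wigner function of a state with spectrum $r\in\mathbb R^N$ is $\sum_j r_j^\downarrow\pi_{N+1-j}$ \cite{AKT}, and the state is \emph{classical} if this number is non-negative. Let $\Q_N^{E}[\kk]$ be the probability of this event on the stratum $\kk$ in the ensemble $E$. Multiplicities equal to one are not written, and $\Q_N^E$ refers to the regular stratum.

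\paragraph{The gauge function.}
Put $\kappa_j=1/N-\pi_{N+1-j}$. This sequence is non-increasing, and
\[
\sum\kappa_j=0,\qquad \sum\kappa_j^2=N-1/N,\qquad |\kappa_j|\le 2b .
\]
For $x\in\mathbb R^N$ with mean $\bar x$ define
\[
h(x)=\sum_j\kappa_jx_j^\downarrow,\qquad g_0(x)=\bar x-\min_j x_j,\qquad g=\max(h,g_0).
\]
The vector $r_j=(1+x_j-\bar x)/N$ is the spectrum of a state iff $g_0(x)\le1$. The minimum of its Wigner function is $(1-h(x))/N$. Hence it is the spectrum of a classical state iff $g(x)\le1$.

\begin{lemma}\label{L1}
The function $g$ is convex, symmetric, positively homogeneous and invariant under common translations of the coordinates. Moreover,
\begin{gather}
|g(x)-g(x')|\le 2b\sum_j|x_j-x_j'|,\label{lip}\\
6b\,g(x)\ge\sum_{j<N}\min(j,N-j)\,(x_j^\downarrow-x_{j+1}^\downarrow)=\sum_j|x_j-\operatorname{med}x| ,\label{grow}
\end{gather}
where $\operatorname{med}x$ is a median of the coordinates.
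\end{lemma}

\begin{proof}
The function $g$ is the maximum of a permutation invariant family of linear forms, whose coefficients sum to zero and are bounded by $2b$. This gives everything except \eqref{grow}. The partial sums $\sigma_j=\kappa_1+\dots+\kappa_j$ are concave in $j$ and vanish at $j=0,N$. Their maximum is
\[
\tfrac12\sum|\kappa_j|\ge \frac{N-1/N}{4b}\ge \frac N{6b}.
\]
Therefore $\sigma_j\ge\min(j,N-j)/(6b)$. It remains to use $h(x)=\sum_{j<N}\sigma_j(x_j^\downarrow-x_{j+1}^\downarrow)$.
\end{proof}

\paragraph{Indicators as partition functions.}
We regard $x\in\mathbb R^s$ as a point of $\mathbb R^N$ by repeating $x_j$ exactly $k_j$ times. For $f=g$ or $f=g_0$ put
\[
Z_{\kk}[f]=\int_{\mathbb R^s/\mathbb R}e^{-f(x)}V_{\kk}(x)\,\dd x .
\]
Here one coordinate is set to zero, and the value does not depend on which one. The measure $V_{\kk}\,\dd x$ is homogeneous of degree
\[
d_{\kk}=N^2-1-\sum_j(k_j^2-1).
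\]
Thus $Z_{\kk}[f]=d_{\kk}!\int_{f\le1}V_{\kk}\,\dd x$, and
\begin{equation}\label{QZ}
\Q_N^{\HS}[\kk]=Z_{\kk}[g]/Z_{\kk}[g_0].
\end{equation}
We write $\PP_{\kk}$ and $\E_{\kk}$ for probability and expectation with respect to the density $e^{-g}V_{\kk}/Z_{\kk}[g]$.

\section{Comparing strata}

In this section $m\ge1$ and $k_1,\dots,k_m\ge2$ are fixed, and
\[
K=\sum_{i\le m}k_i,\qquad D=\sum_{i\le m}(k_i^2-1),\qquad n=N-K .
\]
The partition $\kk$ consists of $k_1,\dots,k_m$ and $n$ ones. Positive constants $c,C$ and the meaning of ``large $N$'' depend only on $k_1,\dots,k_m$, never on the kernel.

\begin{theorem}\label{T1}
For large $N$ and every SW kernel,
\begin{equation}\label{main}
c\,N^m\,b^{-D}\;\le\;\frac{\Q_N^{\HS}[k_1,\dots,k_m]}{\Q_N^{\HS}}\;\le\;C\,N^m\,(b\ln N)^{D}.
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
The hierarchy conjecture \eqref{conj} is false. For all large $N$ and all kernels with $b\le N^{1/22}$,
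\[
\Q_N^{\HS}[2,2]>\Q_N^{\HS}[4],
\]
although $S(U(2)^2\times U(1)^{N-4})<S(U(4)\times U(1)^{N-4})$.
\end{corollary}

\begin{proof}
The two strata have $(m,D)=(2,6)$ and $(1,15)$. By \eqref{main}, the ratio of their indicators is at least $cN b^{-21}(\ln N)^{-15}$, which tends to infinity.
\end{proof}

Kernels with $b\le3$ exist for every $N$; see Section~\ref{ex}.

\paragraph{Plan of the proof.}
Put
\[
R[f]=\frac{N!}{n!}\,\frac{Z_{\kk}[f]}{Z[f]} .
\]
By \eqref{QZ}, the ratio in \eqref{main} equals $R[g]/R[g_0]$. Theorem~\ref{T1} therefore follows from Lemmas~\ref{L2}, \ref{L3} and~\ref{L5} below.

The mechanism is as follows. For bounded $b$, both weights $e^{-g_0}V$ and $e^{-g}V$ produce spacings of order one. Under the first weight they occur only at the hard edge of the spectrum, while under the second they occur throughout the bulk. Each multiple eigenvalue of a classical state thus has about $N$ times as many favourable positions.

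To compare the two strata we fix disjoint sets of labels $I_1,\dots,I_m\subset\{1,\dots,N\}$ with $|I_i|=k_i$, called \emph{groups}. The measure $\PP$ is exchangeable. So for an event $A$ concerning the groups, $(N!/n!)\,\PP(A)$ is the expected number of ways to assign their $K$ labels to distinct points so that $A$ holds.

\paragraph{The volume of all states.}

\begin{lemma}\label{L2}
For large $N$ one has $c\le R[g_0]\le1$.
\end{lemma}

\begin{proof}
Let $\Lambda_{\kk}=\int_{\mathbb R_+^s}e^{-\sum k_jx_j}V_{\kk}\,\dd x$. Integrating over the common translation shows that
\[
Z_{\kk}[g_0]=\int_{\mathbb R_+^s}e^{-\bar x}V_{\kk}\,\dd x=N^{d_{\kk}+1}\Lambda_{\kk}.
\]
So we must prove that $cN^D\le (N!/n!)\Lambda_{\kk}/\Lambda\le N^D$.

Let $\boldsymbol L(t)=(L_0(t),\dots,L_{N-1}(t))$ be the vector of Laguerre polynomials. The $K$-point correlation function of the Laguerre ensemble is the Gram determinant of the vectors $e^{-x_a/2}\boldsymbol L(x_a)$, $a=1,\dots,K$ \cite{For}. Divide it by the squared Vandermonde determinant of each group, and let the group $I_i$ coalesce at $t_i$. The limit is the Gram determinant of the vectors $e^{-t_i/2}\boldsymbol L^{(a)}(t_i)/a!$ with $0\le a<k_i$, where $(a)$ denotes the $a$-th derivative. Its integral over $t\in\mathbb R_+^m$ is $(N!/n!)\Lambda_{\kk}/\Lambda$. Hadamard's inequality gives
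\[
\frac{N!}{n!}\frac{\Lambda_{\kk}}{\Lambda}\le\prod_{i=1}^m\int_0^\infty\prod_{a=0}^{k_i-1}\Big(e^{-t}|\boldsymbol L^{(a)}(t)|^2\Big)\dd t .
\]
The classical relations $|L_j(t)|\le e^{t/2}$ for $t\ge0$ and $L_j'=-(L_0+\dots+L_{j-1})$ \cite{Sz} imply
\[
e^{-t}|\boldsymbol L^{(a)}(t)|^2\le N^{2a+1},\qquad \int_0^\infty e^{-t}|\boldsymbol L'(t)|^2\dd t=\sum_{j<N}j\le N^2 .
\]
Use the second estimate for $a=1$ and the first for the other $a$. The $i$-th integral is then at most $N^{k_i^2-1}$, which proves the upper bound.

For the lower bound, restrict the multiple eigenvalues $t_i$ to $[0,1/(2N)]$. The $n$ simple eigenvalues $x_l$ then satisfy
\[
\prod_{l,i}(x_l-t_i)^{2k_i}\ge\Big(1-\frac KN\sum_l\frac1{x_l}\Big)\prod_lx_l^{2K}.
\]
The weight $\prod_{l<l'}(x_l-x_{l'})^2\prod_l x_l^{2K}e^{-x_l}$ has total mass $n!\prod_{j<n}j!\,(j+2K)!$ \cite{For}. Integration by parts with $\sum_l\partial_l$ shows that $\sum1/x_l$ has mean $n/(2K)$ under this weight. So the bracket has mean at least $1/2$. The remaining integral over the $t_i$ is at least $cN^{-m-K^2+\sum_{i\le m} k_i^2}=cN^{D-K^2}$. Since $\Lambda=N!\prod_{j<N}j!^2$, we obtain
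\[
\frac{N!}{n!}\frac{\Lambda_{\kk}}{\Lambda}\ge cN^{D-K^2}\prod_{j=0}^{K-1}\frac{(N+j)!}{(N-K+j)!}\ge c N^D. \qedhere
\]
\end{proof}

\paragraph{Merging eigenvalues of a classical state.}

\begin{lemma}\label{L3}
For large $N$ one has $R[g]\ge cN^mb^{-D}$.
\end{lemma}

\begin{proof}
Put $\ell=384Kb$. Let $A$ be the event that each group occupies consecutive places in the ordered configuration and has diameter at most $\ell$. On $A$, replace the points of each group by their barycentre.

This does not increase $g$, because $g$ is convex and symmetric. Consider the product of the distances between a group and a point outside it, or between two groups. The differences involved have a common sign, so by the inequality of arithmetic and geometric means this product does not decrease. The factors of $V$ internal to $I_i$ contribute at most $\ell^{k_i(k_i-1)}$.

Take as coordinates in each group its barycentre and the $k_i-1$ differences from its first point. The Jacobian is one and the differences lie in $[-\ell,\ell]$. Hence
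\begin{equation}\label{merge}
Z[g]\,\PP(A)\le 2^{K}\ell^{D}Z_{\kk}[g].
\end{equation}

By homogeneity $\E g=N^2-1$, so $g\le2N^2$ with probability at least $1/2$. In that case \eqref{grow} shows that the gaps with indices between $N/4$ and $3N/4$ sum to at most $48bN$. For large $N$ this range contains at least $N/(4K)$ disjoint runs of $K$ consecutive points. Fewer than $N/(8K)$ of them can have diameter above $\ell$. Placing the groups in $m$ different short runs gives at least $cN^m$ assignments for which $A$ holds. Thus $(N!/n!)\,\PP(A)\ge cN^m$, and \eqref{merge} completes the proof.
\end{proof}

\paragraph{The density near a given eigenvalue.}
The reverse inequality requires that eigenvalues do not crowd together. Put
\[
\delta=\frac1{b\ln N},\qquad \nu_i(x)=\sum_{j=1}^s\frac{k_j\,\delta^2}{(x_j-x_i)^2+\delta^2}.
\]
We follow the method of \cite{BMP}, with the spectral parameter attached to one of the particles. No smoothness of $g$ beyond \eqref{lip} is needed.

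\begin{lemma}\label{L4}
For $N\ge3$, every $i$ and every $p\ge1$ one has $\E_{\kk}\nu_i^p\le C_p$, where $C_p$ depends only on $p$ and $D$. This includes the regular stratum, for which $D=0$.
\end{lemma}

\begin{proof}
Relabel so that the chosen particle is $x_1$, and fix $x_1=0$. We may assume that $p=2q+2$ with an integer $q\ge1$. For $\eta>0$ put
\[
v_j=\frac1{x_j-\mathrm i\eta},\qquad G(\eta)=\sum_{j=1}^sk_jv_j,\qquad T(\eta)=\sum_{j=1}^sk_j|v_j|,\qquad X=\sum_{j=2}^s(v_j-v_1)\,\partial_j .
\]
We have $(v_j-v_l)/(x_j-x_l)=-v_jv_l$. Also $\sum_{j=1}^s\partial_jg=0$ almost everywhere, by translation invariance. Therefore
\[
X\ln V_{\kk}=-G^2+\sum_{j=1}^sk_j^2v_j^2,\qquad \operatorname{div}X=-\sum_{j=2}^sv_j^2,\qquad Xg=\sum_{j=1}^sv_j\,\partial_jg .
\]
By \eqref{lip}, $|Xg|\le2bT$.

The density $e^{-g}V_{\kk}$ is locally Lipschitz, and it decays exponentially by \eqref{grow}. Integration by parts with $F=G^{q-1}\overline G^{\,q+1}$ thus gives
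\begin{equation}\label{loop}
\E_{\kk}|G|^{p}=\E_{\kk}\Big[F\Big(v_1^2+\sum_j(k_j^2-1)v_j^2-Xg\Big)+XF\Big].
\end{equation}
Since $|v_j|\le1/\eta$ and $\operatorname{Im}G=\eta\sum k_j|v_j|^2$, both $|XG|$ and $|X\overline G|$ are at most $2|G|/\eta^2$. So $|XF|\le4q|G|^{2q}/\eta^2$. H\"older's inequality applied to \eqref{loop} now yields
\begin{equation}\label{holder}
\|G(\eta)\|_p^2\le (D+1+4q)\,\eta^{-2}+2b\,\|T(\eta)\|_p ,
\end{equation}
with norms taken in $L^p(\PP_{\kk})$.

For real $x$ one has $(x^2+\eta^2)^{-1/2}\le\int_\eta^\infty(x^2+t^2)^{-1}\dd t$. Consequently
\[
T(\eta)\le\int_\eta^\infty|G(t)|\,\frac{\dd t}t .
\]
Let $M=\sup_{t\ge\delta}\|G(t)\|_p$, which is finite because $|G(t)|\le N/t$. Splitting the integral at $t=N$, we find for $\eta\ge\delta$
\[
\|T(\eta)\|_p\le M\ln(N/\delta)+1\le3M\ln N+1 .
\]
Taking the supremum in \eqref{holder} and using $b\le\delta^{-2}$ gives
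\[
M^2\le(D+3+4q)\,\delta^{-2}+6M/\delta .
\]
Hence $\delta M$ is bounded in terms of $p$ and $D$. Finally, $\nu_1=\delta\operatorname{Im}G(\delta)$.
\end{proof}

\paragraph{Splitting multiple eigenvalues.}

\begin{lemma}\label{L5}
For large $N$ one has $R[g]\le CN^m\delta^{-D}$.
\end{lemma}

\begin{proof}
Let $A'$ be the event that every point of each group lies within $\delta$ of the first point of that group. Draw $x$ from $\PP_{\kk}$. For each $i\le m$ replace $x_i$ by the $k_i$ points $x_i+\delta\xi_{ia}$, where $\xi_{i1}=0$ and the other $\xi_{ia}$ are independent and uniform on $[-1,1]$. Call the new configuration $x'$. This construction parametrizes $A'$, so
\begin{equation}\label{split}
Z[g]\,\PP(A')=(2\delta)^{K-m}Z_{\kk}[g]\;\E\,Y,\qquad Y=\frac{e^{-g(x')}V(x')}{e^{-g(x)}V_{\kk}(x)},
\end{equation}
where the expectation is over $x$ and $\xi$. We bound $\E\ln Y$ from below. There are three contributions.

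First, $|g(x')-g(x)|\le2bK\delta\le C$ by \eqref{lip}. Second, the pairs inside the groups contribute at least $\sum_i k_i(k_i-1)\ln\delta-C$.

Third, a pair of points originating from $x_i$ and $x_j$, $i\ne j$, contributes $2\ln|1+t\zeta|$ with $t=\delta/(x_i-x_j)$. Here $\zeta$ is either zero, or a symmetric variable in $[-2,2]$ with density at most $1/2$. In the latter case
\[
\E_\zeta\ln|1+t\zeta|=\tfrac12\E_\zeta\ln(1-t^2\zeta^2)\ge-4t^2\qquad(|t|\le\tfrac14),
\]
and
\[
\E_\zeta\ln|1+t\zeta|=\ln|t|+\E_\zeta\ln|\zeta+1/t|\ge-\ln4-1\qquad(|t|>\tfrac14).
\]
So the mean contribution of the pair is at least $-Ct^2/(1+t^2)$. Pairs of simple eigenvalues contribute nothing. The total is therefore at least $-C\sum_{i\le m}\E_{\kk}\nu_i$, which is bounded below by Lemma~\ref{L4}.

Jensen's inequality and \eqref{split} now give
\begin{equation}\label{split2}
Z[g]\,\PP(A')\ge c\,\delta^{D}Z_{\kk}[g].
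\end{equation}

On the regular stratum, at most $2\nu_a$ points lie within $\delta$ of $x_a$. Count the assignments of labels by first choosing the first point of each group. By H\"older's inequality, exchangeability and Lemma~\ref{L4},
\[
\frac{N!}{n!}\PP(A')\le\E\prod_{i=1}^m\sum_{a=1}^N(2\nu_a)^{k_i-1}\le N^m\,\E(2\nu_1)^{K-m}\le CN^m .
\]
Together with \eqref{split2} this proves the lemma, and with it Theorem~\ref{T1}.
\end{proof}

\section{Comparing ensembles}

We turn to the regular stratum, whose indicators coincide with the global ones. Define
\[
\Theta_N=\frac{\pi^{N/2}\,\Gamma(N^2)}{2^{N(N-1)/2}N^{N^2/2}\,\Gamma(N^2/2)\prod_{j=1}^N\Gamma(j)} .
\]
Stirling's formula gives $\ln\Theta_N=N^2/4+O(N\ln N)$.

\begin{theorem}\label{T2}
For every $N\ge2$ and every SW kernel,
\[
\frac{\Q_N^{\HS}}{\Q_N^{\B}}=\Theta_N\,e^{-\varepsilon_1},\qquad
\frac{\Q_N^{\B}}{\Q_N^{\BKM}}=2^{N(N-1)/2}\,e^{-\varepsilon_2},
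\]
where $\varepsilon_1,\varepsilon_2\ge0$ and $\varepsilon_1+\varepsilon_2\le43\,bN\ln(4N)$. In particular, since $b\le\sqrt N$,
\[
\Q_N^{\HS}>\Q_N^{\B}>\Q_N^{\BKM}
\]
for all $N$ above a threshold that does not depend on the kernel.
\end{theorem}

\begin{proof}
Use the variables $y=Nr$, ordered decreasingly, with the measure $\dd\sigma$ induced on the hyperplane $\sum y_j=N$. Let $\langle\cdot\rangle$ be the HS average and $\langle\cdot\rangle_+$ the HS average over classical states. For $E=\B,\BKM$ we have
\[
\Q_N^E=\Q_N^{\HS}\,\langle w_E(y)\rangle_+/\langle w_E(y)\rangle .
\]
By \eqref{norm}, $\langle w_{\B}\rangle=\Theta_N$ and $\langle w_{\BKM}\rangle=2^{N(N-1)/2}\Theta_N$.

The weight $w_{\B}(y)=\prod_{i,j=1}^N\big((y_i+y_j)/2\big)^{-1/2}$ is at least one, because the $N^2$ numbers $(y_i+y_j)/2$ have mean one. Also $w_{\BKM}\ge w_{\B}$, because the logarithmic mean does not exceed the arithmetic mean. Hence $\varepsilon_1,\varepsilon_2\ge0$, and $\varepsilon_1+\varepsilon_2=\ln\langle w_{\BKM}\rangle_+$.

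The weight $w_{\BKM}$ can be unbounded on classical states, since these may reach the boundary of the state space. We remove the singularity by a change of variables. Put
\[
\psi(t)=t+\frac{t^{1/4}}N,\qquad \tau=\frac1N\sum_j\psi(y_j)\in\Big[1,1+\frac1N\Big],\qquad z_j=\frac{\psi(y_j)}\tau .
\]
The map $y\mapsto z$ is injective, because $\tau$ is determined by $\sum\psi^{-1}(\tau z_j)=N$. Since $\psi$ increases and $\psi(t)/t$ decreases, $z$ is majorized by $y$. So $g(z)\le g(y)$, and classical spectra are mapped to classical spectra.

The Jacobian is
\[
\frac{\dd\sigma(z)}{\dd\sigma(y)}=\tau^{-N}\prod_j\psi'(y_j)\cdot\frac1N\sum_j\frac{\psi(y_j)}{\psi'(y_j)}\ge\tau^{-N}\prod_j\psi'(y_j).
\]
Here we used $\psi(t)\ge t\psi'(t)$. Concavity also gives $\psi(y_i)-\psi(y_j)\ge\psi'(y_i)(y_i-y_j)$ for $i<j$. As $\tau^{N^2}\le e^N$, it follows that
\begin{equation}\label{sup}
\langle w_{\BKM}\rangle_+\le e^N\sup_{y\ \mathrm{classical}}\ \prod_{j=1}^NF_j,\qquad
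F_j=\frac{y_j^{-1/2}}{\psi'(y_j)}\prod_{i<j}\frac{c_{\BKM}(y_i,y_j)}{\psi'(y_i)^2}.
\end{equation}

For a classical spectrum, \eqref{grow} gives
\[
\sum_j(1-y_j)_+=\tfrac12\sum_j|y_j-1|\le\sum_j|y_j-\operatorname{med}y|\le6b .
\]
Suppose $y_j\ge1/2$. The bounds $\psi'\ge1$ and $c_{\BKM}(y_i,y_j)\le1/y_j$ give $F_j\le\exp(2N(1-y_j)_+)$. The product of these factors is at most $e^{12bN}$.

There are at most $12b$ other indices. For one of them write $y_j=e^{-u}$. From $\psi'(t)\ge\max(1,t^{-3/4}/(4N))$ we get
\[
y_j^{-1/2}/\psi'(y_j)\le4Ne^{-u/4},\qquad t\,\psi'(t)^2\ge t\,\psi'(t)^{4/3}\ge(4N)^{-4/3}.
\]
Furthermore,
\[
y_i\,c_{\BKM}(y_i,y_j)\le1+\ln(y_i/y_j)\le N+u\le4Ne^{u/(4N)} .
\]
Hence $F_j\le(4N)^{1+7N/3}\le(4N)^{3N}$. Substitution in \eqref{sup} gives
\[
\ln\langle w_{\BKM}\rangle_+\le13\,bN+36\,bN\ln(4N)\le43\,bN\ln(4N).\qedhere
\]
\end{proof}

\paragraph{The least classical representation.}
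Let $\chi_1>\dots>\chi_N$ be the zeros of the Hermite polynomial orthogonal for the weight $e^{-t^2/2}$. They satisfy \cite{Sz}
\[
\sum\chi_j^2=N(N-1),\qquad |\chi_j|\le2\sqrt N,\qquad \sum_{j\ne i}\frac1{\chi_i-\chi_j}=\frac{\chi_i}2 ,
\]
the last relation being due to Stieltjes. Thus $\kappa_j=\sqrt{N+1}\,\chi_j/N$ defines an SW kernel with $b\le3$. We call it the \emph{Hermite kernel}. For $N=3$ it is the kernel $\zeta=\pi/6$ at which the HS indicator of \cite{AKT,KT1} is minimal.

\begin{theorem}\label{T3}
Let $\gamma_{\HS}=e^{1/4}$, $\gamma_{\B}=1$ and $\gamma_{\BKM}=2^{-1/2}$. For each of the three ensembles,
\[
\inf_{\mathrm{kernels}}\Q_N^E=\Big(\frac{\gamma_E}N\Big)^{N^2}e^{O(N\ln N)},
\]
and the same estimate holds for the Hermite kernel.
\end{theorem}

\begin{proof}
By Theorem~\ref{T2} and the bound $b\le3$, it suffices to treat the HS ensemble. Put $x=Nr-1$. The Euclidean ball $|x|\le1/|\kappa|$ is classical for every kernel, by the Cauchy--Schwarz inequality; this is the ball noted in \cite{AKT}. In the space of density matrices it has dimension $N^2-1$ and radius $(N(N^2-1))^{-1/2}$. The whole state space has volume $\sqrt N(2\pi)^{N(N-1)/2}\prod_{j=1}^N\Gamma(j)/\Gamma(N^2)$ \cite{ZS}. By Stirling's formula the ball has probability $(e^{1/4}/N)^{N^2}e^{O(N\ln N)}$. This is the lower bound.

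Now take the Hermite kernel and put $x^*=\kappa/|\kappa|^2$. On decreasing vectors $\ln V$ is concave, and its gradient at $x^*$ is a positive multiple of $\kappa$. An ordered classical $x$ satisfies $(\kappa,x)\le1=(\kappa,x^*)$, so $V(x)\le V(x^*)$. The integral of $V$ over ordered classical spectra is therefore at most $V(x^*)e^{O(N\ln N)}$.

On the other hand, the ball contains all points $(1-1/N)x^*+\xi$ for which $\xi$ is decreasing, has zero sum and satisfies $|\xi|\le|x^*|/N$. At these points $V\ge(1-1/N)^{N^2}V(x^*)$, and they fill a set of $(N-1)$-dimensional volume $e^{-O(N\ln N)}$. So the HS volume of the classical states exceeds that of the ball by a factor of at most $e^{O(N\ln N)}$.
\end{proof}

\section{Examples}\label{ex}

\paragraph{Kernels violating the hierarchy.}
Corollary~\ref{C1} applies to the Hermite kernel. For odd $N$ it also applies to the parity operator, whose eigenvalues are $\pm1$. In odd prime power dimensions, the classical states of this kernel are the absolutely Wigner-positive states of Zurel and Davis \cite{ZD}.

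The corollary also covers most kernels. If $\pi$ is uniform on the sphere $\sum\pi_j=1$, $\sum\pi_j^2=N$, the standard bound for spherical caps \cite{Ball} shows that $\max_j|\pi_j-1/N|>t$ has probability at most $2Ne^{-t^2/4}$. So the fraction of kernels with $b\le N^{1/22}$ tends to one.

\paragraph{A kernel respecting the hierarchy.}
Some restriction on $b$ is necessary. Take $\pi_2=\dots=\pi_N=(1-\sqrt{N+1})/N$, for which $b\sim\sqrt N$. Then $g=\sqrt{N+1}\,g_0$, and \eqref{QZ} gives
\[
\Q_N^{\HS}[\kk]=(N+1)^{-d_{\kk}/2}.
\]
This increases whenever eigenvalues merge. For $N=3$ it reproduces the values $1/256$ and $1/32$ that the formulas of \cite{KT1} give at $\zeta=\pi/3$.

\paragraph{The degenerate qutrit.}
In \cite{KT1} a monotone dependence on the ensemble is reported for all strata. However, with the densities \eqref{w}, the order in Theorem~\ref{T2} does not extend to degenerate strata.

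Take $\pi=(1,1,-1)$ and $3r=(1+2t,1-t,1-t)$ with $-1/2<t<1$. The state is classical iff $t\le1/4$. The HS density is $t^4$, so $\Q_3^{\HS}[2]=1/32$. The Bures density is
\[
t^4(1-t)^{-1/2}(1+2t)^{-1/2}(1+t/2)^{-2}.
\]
Let $J_+$ and $J_-$ be its integrals over $t>0$ and $t<0$. For $J_+$ use $1+2t\ge3t$ and $1+t/2\ge3t/2$. For $J_-$ use $1-t\le3/2$ and $1+t/2\le1$. Two beta integrals then give
\[
J_+\le\frac{\pi}{6\sqrt3}<0.31,\qquad J_-\ge\frac1{32}\sqrt{\frac23}\;\frac{256}{315}>0.02 .
\]
Therefore $\Q_3^{\B}[2]\ge J_-/(J_++J_-)>0.06>\Q_3^{\HS}[2]$.

\section{Summary}

The qutrit observations of \cite{KT1} behave differently from one another as the dimension grows.
\begin{itemize}
\item Larger symmetry does not imply larger classicality. For $b=N^{o(1)}$ and fixed multiplicities, the HS indicator is $N^{m+o(1)}$ times that of the regular stratum. Merging two simple eigenvalues raises it by a factor $N^{1+o(1)}$, and merging two multiple eigenvalues lowers it by such a factor.
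\item The order of the ensembles holds on the regular stratum for all large $N$. Uniformly in the kernel, the two successive ratios are $e^{N^2/4}$ and $2^{N^2/2}$ up to factors $e^{O(N^{3/2}\ln N)}$. On degenerate strata this order can fail.
\item The role of the qutrit kernel $\zeta=\pi/6$ passes to the Hermite kernel, which minimizes all three indicators up to a factor $e^{O(N\ln N)}$.
\end{itemize}
The thresholds in $N$ that our estimates provide are very large. We have not determined the smallest dimension in which \eqref{conj} fails, and we have not proved the order of the ensembles for $N$ below the threshold of Theorem~\ref{T2}.

\begin{thebibliography}{99}
\bibitem{AKT} V.~Abgaryan, A.~Khvedelidze, A.~Torosyan, The global indicator of classicality of an arbitrary $N$-level quantum system, arXiv:1910.11220.
\bibitem{KT1} A.~Khvedelidze, A.~Torosyan, Comparing classicality of qutrits from Hilbert-Schmidt, Bures and Bogoliubov-Kubo-Mori ensembles, arXiv:2208.13908.
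\bibitem{KT2} A.~Khvedelidze, A.~Torosyan, On the hierarchy of classicality and symmetry of quantum states, arXiv:2312.06322.
\bibitem{AKR} V.~Abgaryan, A.~Khvedelidze, I.~Rogojin, On overall measure of non-classicality of $N$-level quantum system and its universality in the large $N$ limit, arXiv:2105.14938.
\bibitem{BMP} P.~Bourgade, K.~Mody, M.~Pain, Optimal local law and central limit theorem for $\beta$-ensembles, arXiv:2103.06841.
\bibitem{ZS} K.~\.Zyczkowski, H.-J.~Sommers, Hilbert--Schmidt volume of the set of mixed quantum states, J. Phys. A 36 (2003) 10115.
\bibitem{SZ} H.-J.~Sommers, K.~\.Zyczkowski, Bures volume of the set of mixed quantum states, J. Phys. A 36 (2003) 10083.
\bibitem{Miller} H.~J.~D.~Miller, Entropy-based random quantum states, arXiv:2511.01988.
\bibitem{CF} Y.~Chen, M.~Feigin, Painlev\'e IV and degenerate Gaussian unitary ensembles, arXiv:math-ph/0606064.
\bibitem{For} P.~J.~Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.
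\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{ZD} M.~Zurel, J.~Davis, Basis-independent stabilizerness and maximally noisy magic states, arXiv:2602.22336.
\bibitem{Ball} K.~Ball, An elementary introduction to modern convex geometry, in \emph{Flavors of Geometry}, Cambridge University Press, 1997.
\end{thebibliography}

\end{document}
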